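# On hyperbolicity and solvability: a Lax–Mizohata theorem for smooth nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the necessity of hyperbolicity without any hypothesis on the way solutions depend on their data. In one space dimension, for every $C^\infty$ fully nonlinear first-order system, a generic datum in $C^\infty$, or in any Gevrey space $G^\sigma$ with $\sigma<1$, has no local $C^m$ solution near any point where the principal symbol has a non-real eigenvalue. The integer $m$ depends only on the size of the system, and the initial time is generic if the system depends on time. In any dimension, existence and uniqueness imply hyperbolicity for smooth quasi-linear systems whose coefficients do not depend on $x$. We assume neither analyticity nor any condition on multiplicities or Jordan blocks. These results come from an alternative valid for all smooth systems in one space dimension: on an open dense set of jets, solutions are unique, and the Cauchy problem is either well-posed in $C^\infty$ or unsolvable for generic data.

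## 1. Introduction

This paper concerns the local Cauchy problem for fully nonlinear systems in one space dimension,
$$\partial_tu=F(t,x,u,\partial_xu),\qquad u(t_0,x)=h(x),\qquad x\in\mathbb R, \tag{1.1}$$
and for quasi-linear systems in any dimension,
$$\partial_tu=\sum_{j=1}^dA_j(t,u)\partial_{x_j}u+f(t,u),\qquad u(t_0,x)=h(x),\qquad x\in\mathbb R^d. \tag{1.2}$$
The unknown takes values in $\mathbb R^N$, and $F$, $A_j$, $f$ are real and of class $C^\infty$. The class (1.2) contains all systems of conservation laws with smooth fluxes $f_j(u)$.

Hadamard asks three things of a Cauchy problem: existence, uniqueness and continuous dependence. Theorem 1 states that for (1.1) a non-real eigenvalue of the principal symbol already destroys the first, for generic data in every Gevrey space. Theorem 2 states that for (1.2) it destroys one of the first two. Theorem 3 describes all systems (1.1), hyperbolic or not, on an open dense set of jets. It shows in particular that existence for all smooth data implies the other two requirements on such a set.

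### 1.1. Background: on the necessity of hyperbolicity

For linear systems, Lax [La] proved that well-posedness implies hyperbolicity when the eigenvalues are separated, and Mizohata [Mi] removed this restriction. Wakabayashi [Wa] treated nonlinear systems, assuming stability with respect to source terms. Yagdjian [Ya] treated gauge invariant equations, assuming continuous dependence on the data.

For general nonlinear systems, the results in which only the datum varies, and is arbitrarily regular, disprove Hölder continuity of the flow. Métivier [Mé2] did this for analytic systems in Sobolev spaces. Lerner, Nguyen and Texier [LNT] did it for smooth systems and Hölder exponents above $1/2$. Morisse [Mo], whose paper is the starting point of the present one, did it for analytic systems in $G^\sigma$. There $\sigma<1/(k+1)$, where $k$ is the multiplicity of the most unstable eigenvalue, and larger indices require further spectral assumptions. None of these theorems excludes that every datum has exactly one solution.

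### 1.2. On the known non-existence results

Non-existence is classical for analytic systems with no real characteristics, and it is known for complex scalar equations; see [Mé2]. For general systems, Métivier [Mé2] and Ndoumajoud and Texier [NT1] found data in $H^{s'}$ with no $H^s$ solution, provided $1+d/2<s\le s'<2s-1-d/2$. The upper bound comes from the remainder in the paralinearization, and it excludes smooth data.

This bound is removed in [Mé2] and [NT2] when the real eigenvalues are semisimple and of constant multiplicity. The proof in [NT2] propagates regularity along the real modes, which a Jordan block can prevent. The extension to Gevrey spaces is singled out in [NT2] as an important further step.

### 1.3. Extension to arbitrary multiplicities and to Gevrey data

#### 1.3.1. On generic jets

The Baire theorem lets us choose where to linearize. On an open dense set of jets, we conjugate the linearized operator to a diagonal one, up to a term of order zero. The diagonal entries are sums of fractional powers of $\xi$, and the conjugation loses finitely many derivatives. The algebra is that of the Hukuhara–Turrittin reduction [Tu]. Normal forms of this type for linear pseudo-differential systems are due to Matsumoto [Ma]; see [Ka], [DT] for the related Levi conditions.

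#### 1.3.2. On the Carleman estimate

The real part of each diagonal entry is either zero or elliptic. This yields a Carleman estimate with a finite loss, by the commutator method of Calderón [Ca]. We keep the term at the initial time, as in the logarithmic convexity method [AN]. It has a favorable sign for data polarized along an unstable mode. Uniqueness at generic jets is a by-product. Without genericity, Cauchy uniqueness can fail for smooth linear equations [Pl] and for analytic nonlinear systems [Mé1].

#### 1.3.3. On the nonlinear errors

The loss includes powers of the large parameter $\tau$, so the quadratic terms cannot be absorbed as $\tau\to\infty$. Instead we bound them at parameter $3\tau/2$ by means of the estimate at parameter $\tau$, and iterate. This shows that the data of two solutions cannot differ by an unstable oscillation of frequency comparable to $\tau$ and amplitude $e^{-c\tau}$, for a suitable $c>0$. Such an oscillation tends to zero in every $G^\sigma$ with $\sigma<1$.

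## Notations

- $D=-i\partial_x$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The Weyl quantization of a symbol $a$ is $a^w$.
- $a\lesssim b$ means $a\le Cb$, with $C$ independent of $\tau$ and of the function being estimated.
- A property is *generic* if it holds on a residual set.

## 2. Main assumptions and results

### 2.1. Definitions: data, solutions and jets

Fix $c_0>0$ and a closed ball $I\subset\mathbb R^d$. Let $X^0=C^\infty(I;\mathbb R^N)$. For $0<\sigma<1$, let $X^\sigma$ be the Banach space of Gevrey functions with norm
$$\|h\|_{X^\sigma}=\sup_{k\in\mathbb N^d}\,c_0^{-|k|}\,|k|!^{-1/\sigma}\,|\partial^kh|_{L^\infty(I)} .$$
A *local $C^k$ solution at $(t_0,x_0)$*, where $x_0$ is interior to $I$, is a solution in $C^k([t_0,t_0+r]\times\{|x-x_0|\le r\})$ for some $r>0$.

Let $\mathcal U\subset\mathbb R^2\times\mathbb R^{2N}$ be the open set on which $F$ is defined. For $k\ge1$ we set $J^k=\mathcal U\times(\mathbb R^N)^{k-1}$, with coordinates $(t,x,u_0,\dots,u_k)$. The jet of a solution is $j^ku=(t,x,u,\partial_xu,\dots,\partial_x^ku)$. At $t=t_0$ it is determined by the datum, and we call it the jet of the datum. We write
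$$A=\partial_{u_1}F,\qquad B=\partial_{u_0}F .$$
A jet is *hyperbolic* if the spectrum of $A$ is real there. Otherwise it is *elliptic*, in the terminology of [Mo], which allows some real eigenvalues.

### 2.2. Assumptions

On (1.1) we assume only that $F$ is $C^\infty$. For (1.2) we use the following.

**Assumption 2.1.** The coefficients are smooth near $(t_*,u_*)$, and for some unit vector $\xi_*\in\mathbb R^d$ the matrix $\sum_j\xi_{*,j}A_j(t_*,u_*)$ has a non-real eigenvalue.

### 2.3. Statement of the results

There is an integer $m$, depending only on $N$, for which the next three theorems hold.

**Theorem 1.** *Let $t_0$ be generic in $\mathbb R$, or arbitrary if the system does not depend on $t$. Let $0\le\sigma<1$. For generic $h\in X^\sigma$, problem (1.1) has no local $C^m$ solution at any point $(t_0,x_0)$ where the jet of $h$ is elliptic.*

**Theorem 2.** *Let Assumption 2.1 hold, let $I$ be centered at $0$, and let $0\le\sigma<1$ and $m\le k\le\infty$. There are $t_0$ arbitrarily close to $t_*$ and $h$ arbitrarily close to $u_*$ in $X^\sigma$ such that, at $(t_0,0)$, problem (1.2) has either no local $C^k$ solution, or two with different germs. If the system does not depend on $t$, one can take $t_0=t_*$.*

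**Theorem 3.** *For every system (1.1) there are disjoint open sets $\mathcal W,\mathcal I\subset J^m$, with dense union, such that the following holds.*

1. *Two local $C^m$ solutions at $(t_0,x_0)$ with the same datum have the same germ, if the jet of the datum at this point is in $\mathcal W\cup\mathcal I$.*
2. *The jets in $\mathcal W$ are hyperbolic. If the jet of $h_0\in X^0$ at $(t_0,x_0)$ is in $\mathcal W$, then all $h$ close to $h_0$ in $X^0$ have a local $C^\infty$ solution at $(t_0,x_0)$. It is defined on a fixed domain and depends continuously on $h$ in the $C^\infty$ topology.*
3. *For every $t_0$, a generic $h\in X^0$ has no local $C^m$ solution at any point $(t_0,x_0)$ where its jet is in $\mathcal I$.*

*In particular, if (1.1) is locally solvable in $C^m$ for all initial points and all smooth data with jets in $\mathcal U$, then it is hyperbolic everywhere, and well-posed on an open dense set of jets.*

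**Remark 2.2.** An example to which the semisimplicity assumption of [Mé2], [NT2] does not apply is a van der Waals gas coupled to dust:
$$\begin{aligned}&\partial_t\varrho+\partial_x(\varrho v)=0,&&\varrho(\partial_tv+v\partial_xv)+\partial_xp(\varrho)=n(w-v),\\&\partial_tn+\partial_x(nw)=0,&&\partial_tw+w\partial_xw=v-w.\end{aligned}$$
Where $\varrho,n>0$ and $p'(\varrho)<0$, it has two non-real eigenvalues and a real Jordan block.

**Remark 2.3.** We do not treat $x$-dependent coefficients when $d\ge2$, nor exceptional initial times for time-dependent systems. In those cases our theorems do not contain the Hölder instability results of [Mé2], [LNT], [Mo]. The integer $m$ comes from a compactness argument and is not explicit.

## 3. Reduction to a diagonal form at generic jets

### 3.1. A field of generic functions

Fix $N$. Let $\mathbf J^k$ be the disjoint union of the spaces $J^k$ over all pairs $(\mathcal U,F)$; this serves only to make $m$ independent of $F$. Let $\mathbf J^\infty$ be the projective limit. A *cylinder* is the preimage in $\mathbf J^\infty$ of an open subset of some $\mathbf J^k$. A complex-valued function on a cylinder is *smooth* if it comes from a $C^\infty$ function on an open subset of some $\mathbf J^k$. The total derivatives
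$$\mathcal D_x=\partial_x+\sum_lu_{l+1}\cdot\partial_{u_l},\qquad\mathcal D_t=\partial_t+\sum_l(\mathcal D_x^lF)\cdot\partial_{u_l}$$
are commuting derivations of smooth functions. Along a $C^{k+1}$ solution of (1.1),
$$\partial_x\big(a(j^ku)\big)=(\mathcal D_xa)(j^{k+1}u),\qquad\partial_t\big(a(j^ku)\big)=(\mathcal D_ta)(j^{k+1}u). \tag{3.1}$$

Let $\mathfrak U$ be a maximal filter of non-empty cylinders. Let $\mathbb K$ be the ring of smooth functions defined on members of $\mathfrak U$, two functions being identified if they agree on some member.

**Lemma 3.1.** *A real element of $\mathbb K$ is positive, negative or identically zero on some member of $\mathfrak U$. The ring $\mathbb K$ is an algebraically closed field.*

*Proof.* By maximality, a cylinder which is not in $\mathfrak U$ is disjoint from some member. Hence, if the union of finitely many cylinders is dense in a member, one of them is in $\mathfrak U$. Applied to $\{a>0\}$, $\{a<0\}$ and the interior of $\{a=0\}$, this gives the first claim. Applying that claim to $|a|^2$ shows that $\mathbb K$ is a field.

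Consider a monic polynomial of positive degree with smooth coefficients on a member of $\mathfrak U$, viewed as an open subset of some $\mathbf J^k$. The number of its distinct roots is bounded and lower semicontinuous, so it is locally constant on a dense open subset. There the multiplicities are locally constant. The roots are then locally smooth, since a root of multiplicity $l$ is a simple root of the $(l-1)$-th derivative. Take a maximal family of disjoint open sets, each carrying a smooth root. Its union is dense in the given member, so it belongs to $\mathfrak U$. This gives a root in $\mathbb K$. ∎

### 3.2. Formal symbols

Let $\mathcal E$ be the set of formal series $a=\sum_\alpha a_\alpha\xi^\alpha$ with $a_\alpha\in\mathbb K$, whose exponents are bounded above and lie in $q^{-1}\mathbb Z$ for some integer $q$. The largest exponent is denoted by $\operatorname{ord}a$. The order of a vector or matrix is the largest order of its entries. We use the associative Moyal product
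$$a\#b=\sum_{j,k\ge0}\frac{(-1)^k}{(2i)^{j+k}\,j!\,k!}\,(\partial_\xi^j\mathcal D_x^ka)(\mathcal D_x^j\partial_\xi^kb). \tag{3.2}$$
Leading terms multiply, and $\operatorname{ord}(a\#b-b\#a)\le\operatorname{ord}a+\operatorname{ord}b-1$. By Neumann series, $\mathcal E$ is a skew field, and $\mathcal D_t$ is a derivation of $\mathcal E$. The Weyl symbol of $A\partial_x+B$ is
$$M=iA\xi+B-\tfrac12\mathcal D_xA .$$

**Proposition 3.2.** *There are an invertible matrix $P$ over $\mathcal E$ of order $\le0$, a matrix $R$ of order $\le0$, and scalars $\lambda_j=\sum_{0<\alpha\le1}\lambda_{j,\alpha}\xi^\alpha$, such that*
$$\mathcal D_tP=M\#P-P\#\widetilde M,\qquad\widetilde M=\operatorname{diag}(\lambda_1,\dots,\lambda_N)+R .$$
*Every eigenvalue of $iA$ in $\mathbb K$ is one of the $\lambda_{j,1}$.*

In the proof we omit the sign $\#$. A *connection* on a finite-dimensional right $\mathcal E$-vector space is an additive map $\nabla$ with $\nabla(va)=(\nabla v)a+v\,\mathcal D_ta$. For $\lambda\in\mathcal E$ of order $\le1$, put $\nabla_\lambda v=\nabla v+v\lambda$. Then
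$$\nabla_\lambda(va)=(\nabla_\lambda v)a+v\,\delta a,\qquad\delta a=\mathcal D_ta+a\lambda-\lambda a,\qquad\operatorname{ord}\delta a\le\operatorname{ord}a .$$
In a basis, $\nabla_\lambda$ acts on coordinates as $\delta+\Gamma$, and we call $\Gamma$ its matrix. It equals the matrix of $\nabla$ plus $\lambda\,\mathrm{Id}$. The maps $\nabla$ and $\nabla_\lambda$ have the same invariant subspaces.

**Lemma 3.3.** *If $\Gamma$ has order $s>0$ and its leading coefficient has two distinct eigenvalues, there is a proper non-zero invariant subspace.*

*Proof.* After a change of basis over $\mathbb K$, the leading coefficient is $\operatorname{diag}(C_1,C_2)$, where $C_1$ and $C_2$ have disjoint spectra. The columns of $\binom{\mathrm{Id}}{Y}$ span an invariant subspace if
$$\delta Y+\Gamma_{21}+\Gamma_{22}Y-Y\Gamma_{11}-Y\Gamma_{12}Y=0 .$$
We construct $Y$ of negative order, starting from $Y=0$. Suppose the left side has leading term $E\xi^{s-\alpha}$ with $\alpha>0$. Add to $Y$ the term $Y_\alpha\xi^{-\alpha}$, where $C_2Y_\alpha-Y_\alpha C_1=-E$. The order of the left side decreases. All exponents stay in a fixed set $q^{-1}\mathbb Z$, so the process converges in $\mathcal E$. ∎

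*Proof of Proposition 3.2.* On $\mathcal E^N$ take $\nabla v=\mathcal D_tv-Mv$. For every $v$,
$$\operatorname{ord}\nabla^kv\le k+O(1)\qquad(k\to\infty). \tag{3.3}$$
A change of basis alters orders by a bounded amount. So (3.3) holds in every basis, and it passes to invariant subspaces and to quotients.

*Step 1: irreducible connections.* Consider an irreducible connection of dimension $n$ satisfying (3.3), and fix $v\ne0$. For every $\lambda$ of order $\le1$, the vectors $v,\nabla_\lambda v,\dots,\nabla_\lambda^{n-1}v$ form a basis. Write
$$\nabla_\lambda^nv=\sum_{l=1}^n(\nabla_\lambda^{n-l}v)\,a_l(\lambda),\qquad s=s(\lambda)=\max\Big(0,\ \max_l\frac{\operatorname{ord}a_l(\lambda)}l\Big).$$
In the basis $(\nabla_\lambda^lv)\xi^{-ls}$, $0\le l<n$, the matrix of $\nabla_\lambda$ has order $\le s$. If $s>0$, its leading coefficient is the companion matrix of $z^n-\sum_la_l^0z^{n-l}$, where $a_l^0$ is the coefficient of $\xi^{ls}$ in $a_l(\lambda)$. The $a_l^0$ are not all zero, so this matrix is not nilpotent.

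First take $\lambda=0$. If $s(0)>0$, an eigenvector $e$ for a non-zero eigenvalue satisfies $\operatorname{ord}\nabla^ke=ks(0)$. By (3.3), $s(0)\le1$, and so $\operatorname{ord}a_1(0)\le1$.

By induction, $\nabla_\lambda^kv-\nabla^kv-k(\nabla^{k-1}v)\lambda$ lies in the span of $v,\dots,\nabla^{k-2}v$. Hence $a_1(\lambda)=a_1(0)+n\lambda$. Choose $\lambda=-a_1(0)/n$. If $s(\lambda)$ were positive, the companion matrix would have trace zero without being nilpotent. It would then have two distinct eigenvalues, contrary to Lemma 3.3. Thus $s(\lambda)=0$, and in some basis the matrix of $\nabla$ is $-\lambda\,\mathrm{Id}$ plus a term of order $\le0$.

*Step 2: the general case.* Apply Step 1 to the quotients of a composition series of $\mathcal E^N$. We obtain a basis in which the matrix of $\nabla$ is block upper triangular, each diagonal block being a scalar of order $\le1$ plus a term of order $\le0$.

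Multiply the basis vectors of the $l$-th block by $\xi^{-lp}$, with $p$ large. The off-diagonal blocks become of order $\le0$, and the diagonal blocks change by terms of order $\le0$. The matrix $P$ whose columns are the new basis vectors also has order $\le0$. It is the required matrix.

*Step 3: the eigenvalues.* Suppose $e\in\mathbb K^N$ is an eigenvector of $iA$ whose eigenvalue differs from all the $\lambda_{j,1}$. Let $\Delta=\nabla_{\lambda_1}\cdots\nabla_{\lambda_N}$. In the canonical basis, $\nabla_{\lambda_j}$ acts on leading terms as $(\lambda_{j,1}-iA)\xi$. So $\operatorname{ord}\Delta^ke=kN$.

In the new basis it acts on leading terms as $\operatorname{diag}(\lambda_{j,1}-\lambda_{l,1})_l\,\xi$, and the product of these $N$ matrices vanishes. So $\operatorname{ord}\Delta^ke\le k(N-1/q)+O(1)$ for some $q$, a contradiction. ∎

### 3.3. Adapted cylinders

**Definition 3.4.** A non-empty cylinder $O$ is *adapted* if there are an integer $\nu\ge1$ and finite sums $P,H,R,\lambda_j$ of powers of $\xi$, with smooth coefficients on $O$, with the following properties. The matrices $P,R$ have order $\le0$, the matrix $H$ has order $\le\nu$, and $\lambda_j=\sum_{0<\alpha\le1}\lambda_{j,\alpha}\xi^\alpha$. Moreover, with $\widetilde M=\operatorname{diag}(\lambda_j)+R$:

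(a) the following four symbols have order $\le-\nu$:
$$P\#H-\mathrm{Id},\quad H\#P-\mathrm{Id},\quad\mathcal D_tP-M\#P+P\#\widetilde M,\quad\mathcal D_tH+H\#M-\widetilde M\#H;$$

(b) each $\operatorname{Re}\lambda_{j,\alpha}$ is positive on $O$, negative on $O$, or identically zero;

(c) at each point of $O$, every eigenvalue of $iA$ is one of the $\lambda_{j,1}$.

The *index* $\beta(O)\in[0,1]$ is the largest order among those symbols $\operatorname{Re}\lambda_j$ which have a positive leading coefficient. If there is none, $\beta(O)=0$.

Since $A$ is real, at an elliptic jet $iA$ has an eigenvalue with positive real part. So (b) and (c) give
$$\beta(O)=1\quad\text{if $O$ contains an elliptic jet.} \tag{3.4}$$

**Proposition 3.5.** *There are finitely many disjoint adapted cylinders whose union is dense in $\mathbf J^\infty$.*

*Proof.* Every maximal filter contains an adapted cylinder. Indeed, apply Proposition 3.2, put $H=P^{-1}$, and choose an integer $\nu\ge\max(1,\operatorname{ord}H)$. The four symbols in (a) vanish. Now discard from $P,H,R$ the terms of order $<-2\nu-1$. Conditions (a) and (c) amount to finitely many identities in $\mathbb K$, and (b) follows from Lemma 3.1. So all three hold on some member of the filter.

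If no finite union of adapted cylinders were dense, the exteriors of the adapted cylinders would have the finite intersection property. These exteriors are cylinders, so they would all belong to one maximal filter. That filter would contain no adapted cylinder, a contradiction.

To make a finite family disjoint, intersect each cylinder with the exteriors of the preceding ones. ∎

We fix such a family. The conditions on $m$ below depend only on its members, hence only on $N$. In particular, $m$ is large enough for these cylinders and their coefficients to be defined on $\mathbf J^m$. From now on $F$ is fixed, and we regard the cylinders as open subsets of $J^m$. We define $\mathcal W$ as the union of those of index $0$, and $\mathcal I$ as the union of the others.

## 4. A Carleman estimate for the linearized operator

In Sections 4 and 5, $O$ is one of the adapted cylinders and $\mathcal C\subset O$ is a closed Euclidean ball. We translate the initial point to the origin. We are given a $C^m$ solution $u$ on $[0,r]\times[-r,r]$ whose $m$-jet stays in $\mathcal C$. We reduce $r$ so that $r\le1/2$ and $r|A|\le1/8$ on $\mathcal C$.

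Let $L=\partial_t-A\partial_x-B$ be the linearization at $u$. The weight is
$$\psi=t-\tfrac12Kt^2+\tfrac12x^2,\qquad0\le t\le T:=1/(2K),$$
where $K\ge1/(2r)$ is chosen in Lemma 4.2. Note that $1/2\le\partial_t\psi\le1$.

### 4.1. Symbols with a large parameter

For $\tau\ge1$ let $\Lambda=(\tau^2+\xi^2)^{1/2}$ and $|v|_s=\|\Lambda(D)^sv\|_{L^2(\mathbb R)}$. Let $\|v\|_s$ be the norm of $|v(t)|_s$ in $L^2(0,T)$. We omit the index $0$.

The class $S^s$ consists of the symbols with $|\partial_x^j\partial_\xi^ka|\lesssim\Lambda^{s-k}$, uniformly in $t$. We use the composition and continuity theorems of the Weyl calculus [Hö, Theorems 18.5.4 and 18.6.3], whose constants are uniform in $\tau$.

Each finite expansion and each continuity bound requires a number of derivatives which depends only on the orders involved. By regularization, it remains valid for symbols with only that many derivatives. In this section the orders are bounded in terms of $\nu$, and we take $m$ large enough accordingly.

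Put $\eta=r/6$. Choose a smooth compactly supported $\kappa:\mathbb R\to[-r,r]$ with $\kappa(x)=x$ for $|x|\le r/2$. Choose a smooth $\omega>0$ with $\omega(y)=|y|$ for $|y|\ge\eta$. To a finite formal symbol $a$ we associate
$$a_\tau=\sum_\alpha a_\alpha\big(j^mu(t,\kappa(x))\big)\,\zeta^\alpha,\qquad\zeta=\tau\omega(\xi/\tau)-i\tau\kappa(x).$$
Both $\operatorname{Re}\zeta$ and $|\zeta|$ are comparable to $\Lambda$. Hence $a_\tau$ and $\partial_ta_\tau$ belong to $S^{\operatorname{ord}a}$.

Let $\phi=\phi(D/\tau)$, where $\phi$ is smooth with values in $[0,1]$, equal to $0$ on $(-\infty,2\eta]$ and to $1$ on $[3\eta,\infty)$. Let $\chi_1\in C_c^\infty(-r/2,r/2)$ be equal to $1$ on $[-r/4,r/4]$.

**Lemma 4.1.** *Form any of the four expressions in Definition 3.4(a) with the operators $P_\tau^w,H_\tau^w,M_\tau^w,\widetilde M_\tau^w$, and with $\partial_t$ in place of $\mathcal D_t$. Its composition on the right with $\phi\chi_1$ has order $-\nu$.*

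*Proof.* On $\Sigma=\{|x|<r/2,\ \xi>\eta\tau\}$ we have $\zeta=\xi-i\tau x$. By (3.1), the derivatives $\partial_t,\partial_\xi,\partial_x$ of $a_\tau$ correspond there to the derivatives $\mathcal D_t,\ \partial_\xi,\ \mathcal D_x-i\tau\partial_\xi$ of $a$. The terms containing $\tau$ cancel in $\partial_\xi\otimes\partial_x-\partial_x\otimes\partial_\xi$. So on $\Sigma$ the expansion of the Weyl product agrees term by term with (3.2).

Each expression is therefore the quantization of a symbol in $S^{-\nu}$ plus a symbol vanishing on $\Sigma$. The expansion of the product of the latter with $\phi\chi_1$ vanishes identically. ∎

On functions supported in $|x|\le r/4$, the operator $e^{-\tau\psi}Le^{\tau\psi}$ coincides with
$$L_\tau=\partial_t+\tau\partial_t\psi-\mathcal M,\qquad\mathcal M=A(\partial_x+\tau\kappa)+B,$$
where $A$ and $B$ are evaluated at $j^1u(t,\kappa(x))$. The Weyl symbol of $\mathcal M$ equals $M_\tau$ on $\Sigma$.

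### 4.2. The scalar estimate

Define real symbols $p_j,q_j\in S^1$ by
$$L_j:=\partial_t+\tau\partial_t\psi-(\lambda_j)_\tau^w=\partial_t+ip_j^w+q_j^w .$$
For $\alpha\le1$ we have
$$\zeta^\alpha-(\operatorname{Re}\zeta)^\alpha=-i\alpha\tau\kappa\int_0^1(\operatorname{Re}\zeta-is\tau\kappa)^{\alpha-1}ds\in\tau S^0 .$$
Therefore
$$q_j=\tau(1-Kt-e_j)-\rho_j,\qquad\rho_j=\sum_\alpha(\operatorname{Re}\lambda_{j,\alpha})(\operatorname{Re}\zeta)^\alpha, \tag{4.1}$$
where $e_j$ and $\partial_te_j$ are in $S^0$ and do not depend on $K$.

**Lemma 4.2.** *For $K$ large, then $\tau$ large, every $y\in C^1([0,T];H^2)$ with $y(T)=0$ satisfies*
$$\tau\|y\|^2-\langle q_j^wy,y\rangle|_{t=0}\le\|L_jy\|^2 .$$

*Proof.* We drop the index $j$. Let $\mathcal H=\partial_t+\partial_\xi p\,\partial_x-\partial_xp\,\partial_\xi$. Expanding the square and integrating by parts gives
$$\|L_jy\|^2\ge\|q^wy\|^2-\langle q^wy,y\rangle|_{t=0}-\int_0^T\langle(\mathcal Hq)^wy,y\rangle\,dt-C\|y\|^2 .$$
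By Definition 3.4(b) and the compactness of $\mathcal C$, either $\rho=0$, or $\rho$ is elliptic in some class $S^\alpha$ for large $\tau$. In the second case $\mathcal H\rho\in S^\alpha$. In both cases $\mathcal H\rho=a\rho$ with $a\in S^0$. By (4.1),
$$\mathcal Hq=-K\tau+aq-\tau\big(\mathcal He+a(1-Kt-e)\big).$$
Since $0\le Kt\le1/2$, the last bracket is bounded in $S^0$ independently of $K$. Let $C_0$ bound its operator norm. Also $|\langle(aq)^wy,y\rangle|\le|q^wy|^2+C|y|^2$. Hence
$$\|L_jy\|^2\ge\big((K-C_0)\tau-C\big)\|y\|^2-\langle q^wy,y\rangle|_{t=0},$$
and it suffices to take $K\ge C_0+2$. ∎

### 4.3. Low frequencies

Let $\Pi$ be the Fourier projector onto $|\xi|\le r\tau$. In the rest of this section $v\in C^m([0,T]\times\mathbb R;\mathbb R^N)$ is supported in $\{t<T,\ |x|\le r/4\}$, and $\tau$ is large.

**Lemma 4.3.** *For $\phi_1\in C_c^\infty(-r,r)$,*
$$\|\phi_1(D/\tau)v\|\lesssim\|L_\tau v\|+|\Pi v(0)|+\tau^{-\nu}\|v\| .$$

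*Proof.* The function $y=\phi_1(D/\tau)v$ satisfies $|\mathcal My|\le(\tau/4+C)|y|$, because $r|A|\le1/8$. So
$$\tfrac\tau8\|y\|^2\le\operatorname{Re}\int_0^T\langle L_\tau y,y\rangle\,dt+\tfrac12|y(0)|^2 .$$
Let $\phi_2\in C_c^\infty(-r,r)$ be equal to $1$ near the support of $\phi_1$. The commutator $[\mathcal M,\phi_1(D/\tau)]$ has order $0$, and its expansion is supported where $\xi/\tau\in\operatorname{supp}\phi_1$. Thus
$$\|y\|\lesssim\|L_\tau v\|+|\Pi v(0)|+\tau^{-1}\|\phi_2(D/\tau)v\|+\tau^{-\nu}\|v\| .$$
We apply this $\nu$ times, with nested cut-offs. ∎

### 4.4. The estimate for the system

Define the boundary form
$$\mathcal B_\tau(v_0)=-\sum_j\langle q_j^ww_j,w_j\rangle,\qquad w=H_\tau^w\phi v_0,$$
all symbols being taken at $t=0$. It satisfies $|\mathcal B_\tau(v_0)|\lesssim|v_0|_{\nu+1}^2$.

**Proposition 4.4.** *For large $\tau$,*
$$\|v\|^2+\mathcal B_\tau(v(0))\le C\big(\|L_\tau v\|_\nu^2+\tau^{2\nu}|\Pi v(0)|^2\big).$$

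*Proof.* Put $\mathcal R=\|L_\tau v\|_\nu+\tau^\nu|\Pi v(0)|$ and $w=H_\tau^w\phi v$. Take $\phi_1\in C_c^\infty(-r,r)$ equal to $1$ on $[-4\eta,4\eta]$. Lemma 4.3 gives
$$\tau^\nu\|\phi_1(D/\tau)v\|\lesssim\mathcal R+\|v\| . \tag{4.2}$$
Since $v$ is real, $\|v\|\le\|\phi_1(D/\tau)v\|+2\|\phi v\|$. Since $v=\chi_1v$, Lemma 4.1 gives $\|\phi v-P_\tau^ww\|\lesssim\tau^{-\nu}\|v\|$. For large $\tau$ we deduce
$$\|v\|\lesssim\|w\|+\mathcal R . \tag{4.3}$$

Next,
$$\begin{aligned}(\partial_t+\tau\partial_t\psi-\widetilde M_\tau^w)w={}&H_\tau^w\phi L_\tau v+H_\tau^w(\phi\mathcal M-M_\tau^w\phi)\chi_1v\\&+\big((\partial_tH_\tau)^w+H_\tau^wM_\tau^w-\widetilde M_\tau^wH_\tau^w\big)\phi\chi_1v .\end{aligned}$$
The first term is $O(\mathcal R)$. The third is $O(\|v\|)$ by Lemma 4.1. The operator $(\phi\mathcal M-M_\tau^w\phi)\chi_1$ has order $0$, and its expansion is supported in $2\eta\tau\le\xi\le3\eta\tau$. So the second term is $O(\tau^\nu\|\phi_1(D/\tau)v\|+\|v\|)$.

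As $R_\tau^w$ is bounded, (4.2) and (4.3) give $\|L_jw_j\|\lesssim\mathcal R+\|w\|$ for each $j$. By Lemma 4.2,
$$\tau\|w\|^2+\mathcal B_\tau(v(0))\le C(\mathcal R^2+\|w\|^2).$$
We conclude by taking $\tau$ large and using (4.3). ∎

## 5. Control of the nonlinear errors

Fix a smooth function $\chi$ on $[0,T]\times\mathbb R$, supported in $\{t<T,\ |x|<r/4\}$ and equal to $1$ on $\{\psi\le2c\}$ for some small $c>0$. Let $u'$ be a second $C^m$ solution on $[0,r]\times[-r,r]$ whose $m$-jet stays in $\mathcal C$. Put
$$z=u'-u,\qquad\delta=\|z(0,\cdot)\|_{C^m([-r,r])},\qquad v_\tau=e^{-\tau\psi}\chi z .$$
We require $m\ge12\nu+16$.

**Proposition 5.1.** *There are $b>0$, $C$, $n_0$ and a sequence $\tau_n\to\infty$, all independent of $u'$, with the following property. If $\tau=\tau_n$ with $n\ge n_0$, and $\delta\le e^{-3b\tau/4}$, then*
$$\|v_\tau\|^2+\mathcal B_\tau(v_\tau(0))\le C\big(e^{-2b\tau}+\tau^{2\nu}|\Pi v_\tau(0)|^2\big).$$

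*Proof.* Let $\mathcal N(\tau)=\|L_\tau v_\tau\|_\nu$. By Proposition 4.4 it suffices to prove $\mathcal N(\tau_n)\le e^{-b\tau_n}$. We have
$$\mathcal N(\tau)\lesssim\tau^\nu\max_{l\le\nu}\,\sup\,e^{-\tau\psi}|\partial_x^lL(\chi z)|,\qquad\|v_\tau\|\lesssim\mathcal N(\tau)+\tau^{\nu+1}\delta, \tag{5.1}$$
the second bound again by Proposition 4.4.

*Step 1: a first bound.* By (3.1), all space-time derivatives of order $\le m$ of a solution are smooth functions of its $m$-jet. So those of $z$ are $O(1)$, and they are $O(\delta)$ at $t=0$. By Taylor's formula, those of order $\le\nu+1$ are $O(t^{m-\nu-1}+\delta)$. Since $\psi\ge t/2$,
$$\mathcal N(\tau)\lesssim\tau^{2\nu+1-m}+\tau^\nu\delta . \tag{5.2}$$

*Step 2: from $\tau$ to $3\tau/2$.* On $\{\psi\ge c\}$ we use only that $\partial_x^lL(\chi z)$ is bounded. On $\{\psi\le c\}$, Taylor's formula for $F$ and the convexity of $\mathcal C$ show that $L(\chi z)=Lz$ is a quadratic form in $(z,\partial_xz)$, with coefficients bounded in $C^\nu$. So there
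$$|\partial_x^lL(\chi z)|\lesssim\sum_{k\le\nu+1}|\partial_x^kz|^2,\qquad l\le\nu .$$

Let $(t,x)\in\{\psi\le c\}$ and put $Y=e^{\tau\psi(t,x)}\|v_\tau\|$. For $0<\varrho\le1/\tau$ and large $\tau$, the square $(t,x)+[0,\varrho]^2$ lies in $\{\psi\le2c\}$, and the $L^2$ norm of $z$ on it is $O(Y)$. The interpolation inequality on this square gives
$$|\partial_x^kz(t,x)|\lesssim\varrho^{-k-1}Y+\varrho^{m-k},\qquad k\le\nu+1 .$$
If $0<Y<1$, the choice $\varrho=\tau^{-1}Y^{1/(4\nu+8)}$ yields $|\partial_x^kz(t,x)|\lesssim\tau^{\nu+2}Y^{3/4}$. The same bound holds for $Y=0$, on letting $\varrho\to0$, and it is trivial for $Y\ge1$. Hence
$$e^{-3\tau\psi/2}|\partial_x^kz|^2\lesssim\tau^{2\nu+4}\|v_\tau\|^{3/2}\quad\text{on }\{\psi\le c\}.$$
With (5.1) this gives
$$\mathcal N(3\tau/2)\lesssim\tau^{5\nu+6}\big(\mathcal N(\tau)+\delta+e^{-c\tau}\big)^{3/2} .$$

*Step 3: iteration.* Let $\ell=10\nu+14$ and $Z(\tau)=\tau^\ell\mathcal N(\tau)$. Since $\ell+5\nu+6-3\ell/2=-1$, for large $\tau$ we get
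$$Z(3\tau/2)\le\max\big(Z(\tau),\ \tau^\ell\delta,\ \tau^\ell e^{-c\tau}\big)^{3/2} . \tag{5.3}$$
By (5.2), $Z(\tau)\lesssim\tau^{-1}+\tau^{\ell+\nu}\delta$. Choose $\tau_0$ so large that, with $b=1/\tau_0$:

- (5.3) holds, and $\tau^\ell e^{-c\tau}\le e^{-b\tau}$, for all $\tau\ge\tau_0$;
- $Z(\tau_0)\le e^{-1}=e^{-b\tau_0}$ whenever $\delta$ is below a fixed positive threshold.

Put $\tau_n=(3/2)^n\tau_0$. Suppose that $n$ is large and $\delta\le e^{-3b\tau_n/4}=e^{-9b\tau_{n-1}/8}$. Then $\delta$ is below the threshold, and $\tau_k^\ell\delta\le e^{-b\tau_{n-1}}\le e^{-b\tau_k}$ for all $k<n$. By induction, (5.3) gives $Z(\tau_k)\le e^{-b\tau_k}$ for all $k\le n$. ∎

## 6. Existence of solutions when the index is zero

This section is used only for Theorem 3(2). We need two results of Hamilton on smooth tame maps between tame Fréchet spaces.

- [Ha, Theorem II.3.1.1]. If a smooth tame family of linear maps has a tame family of inverses, the family of inverses is smooth tame.
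- [Ha, Theorem III.3.3.1]. Let $\Phi(y,\pi)$ be smooth tame, with $\Phi(y_0,\pi_0)=0$. Suppose there are smooth tame maps $V(y,\pi)g$, linear in $g$, and $Q(y,\pi)\{\cdot,\cdot\}$, bilinear, such that $D_y\Phi\,Vg=g+Q\{\Phi,g\}$. Then $\Phi(y,\pi)=0$ has a solution $y(\pi)$, smooth tame in $\pi$ near $\pi_0$.

**Proposition 6.1.** *If the jet of $h_0\in X^0$ at $(0,0)$ lies in an adapted cylinder $O$ with $\beta(O)=0$, the existence statement of Theorem 3(2) holds at this point.*

*Proof.* *Step 1: the equation.* Take $r$ so small that the jets of $h_0$ over $[-r,r]$ lie in $O$. After a cut-off outside this interval, we regard the data as functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $I'=[-r/2,r/2]$, and let $\kappa:\mathbb T\to[-r,r]$ be smooth with $\kappa(x)=x$ on $I'$.

Consider the spaces
$$\mathcal Y=C([0,1];C^\infty(\mathbb T;\mathbb R^N)),\qquad\mathcal Z=C([0,1];C^\infty(I';\mathbb R^N)).$$
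In this section $|\cdot|_n$ is the usual $H^n$ norm, and $\|\cdot\|_n$ is its supremum over $s\in[0,1]$. The space $\mathcal Y$ is tame by dyadic decomposition, and $\mathcal Z$ is tame by Seeley's extension operator $\mathrm{Ext}:\mathcal Z\to\mathcal Y$.

We rescale time by $t=\varepsilon^2s$. Near $(y,\varepsilon,h)=(0,0,h_0)$ we define the smooth tame map
$$\Phi(y,\varepsilon,h)=\big(y-\varepsilon^2F(\varepsilon^2s,x,u,\partial_xu)\big)\big|_{I'}\in\mathcal Z,\qquad u=h+\int_0^sy .$$
It vanishes at $(0,0,h_0)$. All functions of the jet are evaluated on the jet of $u(s,\cdot)$ at the point $(\varepsilon^2s,\kappa(x))$. With $\mathcal M_0=A\partial_x+B$, we have
$$D_y\Phi\,\partial_sv=(\partial_sv-\varepsilon^2\mathcal M_0v)|_{I'}\qquad\text{if }v|_{s=0}=0 .$$

*Step 2: the calculus.* We pass to the left quantization. The map $\exp(\mathcal D_x\partial_\xi/2i)$ commutes with $\mathcal D_t$ and turns (3.2) into the product $\sum_j(i^jj!)^{-1}\partial_\xi^ja\,\mathcal D_x^jb$. It turns $M$ into $iA\xi+B$, and it changes each $\lambda_j$ by terms of order $\le0$. So, after truncation, we may assume that Definition 3.4(a) holds for this product, with the same $\lambda_j$.

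Let $\theta_\alpha$ be smooth, equal to $0$ for $\xi\le1/3$ and to $\xi^\alpha$ for $\xi\ge2/3$. Put $\operatorname{op}(a)=\sum a_\alpha\theta_\alpha(D)$.

Say that an operator $E$ has *tame order $\alpha$* if for each real $\varsigma$ there is $k$ such that, for bounded $\|u\|_k$ and all $n\ge0$,
$$|Ew|_{\varsigma+n}\le C_n\big(|w|_{\varsigma+\alpha+n}+\|u\|_{n+k}|w|_{\varsigma+\alpha}\big).$$
Tame orders add under composition. Our coefficients $a$ satisfy Moser's estimate $\sum_l\langle l\rangle^n|\hat a(l)|\le C_n(1+\|u\|_{n+k})$. We combine it with Young's inequality and the bounds
$$\langle\xi\rangle^{\varsigma+n}\le C_n\langle\xi-\xi'\rangle^{|\varsigma|}\langle\xi'\rangle^\varsigma\big(\langle\xi'\rangle^n+\langle\xi-\xi'\rangle^n\big),$$
$$\Big|\theta_\alpha(\xi)-\sum_{j<J}\tfrac1{j!}\theta_\alpha^{(j)}(\xi')(\xi-\xi')^j\Big|\le C\langle\xi-\xi'\rangle^{J+|\alpha-J|}\langle\xi'\rangle^{\alpha-J}.$$
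It follows that $\operatorname{op}(a)$ has tame order $\operatorname{ord}a$. It also follows that the remainder after $J$ terms in the expansion of $\operatorname{op}(a)\operatorname{op}(b)$ has tame order $\operatorname{ord}a+\operatorname{ord}b-J$. In the same way, the mean value theorem for $\langle\xi\rangle^{\varsigma+n}$ gives
$$\big|[\langle D\rangle^{\varsigma+n},\operatorname{op}(\widetilde M)]w\big|_0\le C_n\big(|w|_{\varsigma+n}+\|u\|_{n+k}|w|_\varsigma\big). \tag{6.1}$$

For real $f$ we have $2\operatorname{Re}\theta_0(D)f=f-\hat f(0)$. So Definition 3.4(a) gives, on $I'$,
$$\begin{gathered}2\operatorname{Re}\operatorname{op}(P)\operatorname{op}(H)f=f+E_1f,\\\big(\operatorname{op}(\mathcal D_tP)-\mathcal M_0\operatorname{op}(P)+\operatorname{op}(P)\operatorname{op}(\widetilde M)\big)w=E_2w .\end{gathered}\tag{6.2}$$
Here $E_1$ and $E_2$ are defined on all of $\mathbb T$: they collect the remainders, the terms of order $\le-\nu$ in the expansions, and (for $E_1$) the term $-\hat f(0)$. They have tame orders $-1$ and $-\nu$. Each is a finite sum of compositions of multiplications and Fourier multipliers.

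*Step 3: an approximate right inverse.* Since $\beta(O)=0$, the Hermitian part of the symbol of $\operatorname{op}(\widetilde M)$ is bounded above. By the sharp Gårding inequality and the usual energy method [Hö, Theorems 18.1.14 and 23.1.2], for $f\in\mathcal Y$ the problem
$$\partial_sw=\varepsilon^2\operatorname{op}(\widetilde M)w+\operatorname{op}(H)f,\qquad w|_{s=0}=0,$$
has a unique solution. By (6.1) and Gronwall's lemma, first for $n=0$ and then for all $n$,
$$|w(s)|_{n-\nu}\le C_n\int_0^s\big(|f|_n+\|u\|_{n+k}|f|_0\big). \tag{6.3}$$

Put $v=2\operatorname{Re}\operatorname{op}(P)w-\int_0^sE_1f$. On $I'$, a coefficient $a$ satisfies $\partial_sa=\varepsilon^2\mathcal D_ta+\sum_l\partial_x^l\Phi\cdot\partial_{u_l}a$. So (6.2) gives, on $I'$,
$$(\partial_s-\varepsilon^2\mathcal M_0)v=f+\varepsilon^2\mathcal Vf+2\operatorname{Re}\sum_l\partial_x^l\Phi\cdot\operatorname{op}(\partial_{u_l}P)w, \tag{6.4}$$
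where $\mathcal Vf=2\operatorname{Re}E_2w+\mathcal M_0\int_0^sE_1f$.

The norm $|\mathcal Vf(s)|_n$ is bounded by the right side of (6.3), with a larger $k$. Thus $\mathcal V$ is of Volterra type. The Neumann series of $(\mathrm{Id}+\varepsilon^2\mathcal V)^{-1}$ converges on $\mathcal Y$, and Gronwall's lemma gives tame bounds for its sum.

For $g\in\mathcal Z$ we take $f=(\mathrm{Id}+\varepsilon^2\mathcal V)^{-1}\mathrm{Ext}\,g$ and $Vg=\partial_sv$. Then (6.4) reads $D_y\Phi\,Vg=g+Q\{\Phi,g\}$.

*Step 4: conclusion.* The maps $V$ and $Q$ are built from smooth functions of the jets of $u$ and $y$, products, fixed tame linear maps, and the inverses of the two families
$$\mathrm{Id}-\varepsilon^2\operatorname{op}(\widetilde M)\int_0^s\qquad\text{and}\qquad\mathrm{Id}+\varepsilon^2\mathcal V .$$
These inverses satisfy tame bounds by the estimates of Step 3, and they are continuous by the resolvent identity. Hamilton's first theorem, applied to each in turn, shows that they are smooth tame.

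Hamilton's second theorem now gives a zero $y(\varepsilon,h)$ of $\Phi$. Fix a small $\varepsilon>0$. We obtain a solution of (1.1) in $C^1([0,\varepsilon^2];C^\infty(I'))$, continuous in $h$. By the equation, it is also smooth in $t$, and all its derivatives depend continuously on $h$. ∎

## 7. Conclusion: non-existence and the necessity of hyperbolicity

### 7.1. Unstable data

We return to the setting and norms of Sections 4 and 5. Assume that $\beta=\beta(O)>0$ and that $u(0,\cdot)$ is $C^\infty$. The symbols at $t=0$ are then smooth.

**Lemma 7.1.** *There are real functions $g_\tau$ such that, as $\tau\to\infty$:*

- *every defining seminorm of $g_\tau$ in $X^\sigma$ is at most $e^{o(\tau)}$, for $0\le\sigma<\beta$;*
- *the function $v_0=e^{-\tau x^2/2}\chi(0,\cdot)g_\tau$ satisfies $\mathcal B_\tau(v_0)\ge\tau$ and $|\Pi v_0|=O(\tau^{-\infty})$.*

*Proof.* Choose $j$ such that $\operatorname{Re}\lambda_j$ has order $\beta$ and a positive leading coefficient. Let $\vec e$ be the $j$-th vector of the canonical basis. For a constant $\Theta\ge1$ put
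$$\mu=(\Theta\tau)^{1/\beta},\qquad\gamma=(\tau/\pi)^{1/4}e^{i\mu x-\tau x^2/2}.$$

The unitary substitution $f(x)=\tau^{1/4}e^{i\mu x}\tilde f(\tau^{1/2}x)$ turns $\gamma$ into a fixed Gaussian, and $|f|_s\lesssim\mu^s\|\tilde f\|_{H^s}$ for $s\ge0$. It turns $P_\tau$ into the Weyl symbol $P_\tau(0,\tau^{-1/2}x,\mu+\tau^{1/2}\xi)$, whose derivatives of order $n$ are $O(\tau^{-n/2})$.

Replace this symbol by its Taylor polynomial of degree $n-1$ at the origin. The remainder and all its derivatives are $O(\tau^{-n/2}(1+|x|+|\xi|)^n)$. So the image of the Gaussian changes by $O(\tau^{-n/2})$ in the Schwartz space. Taking $n>2(\nu+2)/\beta$, we obtain a $\mathbb C^N$-valued polynomial $Q_\tau$, of degree less than $n$ and with coefficients $O(\tau^n)$, such that
$$|P_\tau^w(\gamma\vec e)-Q_\tau\gamma|_{\nu+1}\le\mu^{-1} .$$

Define
$$g_\tau=2(\tau/\pi)^{1/4}\operatorname{Re}\big(Q_\tau(x)e^{i\mu x}\big).$$
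On $I$ we have $|\partial_x^kg_\tau|\le C\tau^{n+1}(2\mu)^k$, with $C$ independent of $k$. For $\sigma>0$,
$$\sup_k\,(2\mu/c_0)^kk!^{-1/\sigma}\le\exp\big(\sigma^{-1}(2\mu/c_0)^\sigma\big),$$
and $\mu^\sigma=o(\tau)$ if $\sigma<\beta$. This gives the first claim.

The function $\gamma$ is concentrated at $x=0$ and at frequency $\mu\ge\tau\ge2r\tau$. Hence, modulo $O(\tau^{-\infty})$ in every norm $|\cdot|_s$,
$$\Pi v_0=0,\qquad\phi v_0=Q_\tau\gamma,\qquad\phi\chi_1\gamma=\gamma .$$
Also $|\gamma|_s\lesssim\mu^s$ for every real $s$. By Lemma 4.1,
$$|H_\tau^w\phi v_0-\gamma\vec e|_s\lesssim\mu^{s-1},\qquad s=0,1 .$$
Therefore $\mathcal B_\tau(v_0)=-\langle q_j^w\gamma,\gamma\rangle+O(1)$.

By (4.1), $-q_j\ge c_1\Lambda^\beta-C_1\tau$ for large $\tau$, with $c_1>0$ and $C_1$ independent of $\Theta$. Moreover $\langle q_j^w\gamma,\gamma\rangle$ is the mean of $q_j$ for a Gaussian probability measure centered at $(0,\mu)$, half of whose mass lies in $\{\xi\ge\mu\}$. So
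$$\mathcal B_\tau(v_0)\ge(c_1\Theta/2-C_1)\tau+O(1),$$
and it remains to take $\Theta$ large. ∎

### 7.2. The category argument

**Proposition 7.2.** *Fix an initial point $(t_0,x_0)$, one of the adapted cylinders $O$, and $0\le\sigma<\beta(O)$. The set of $h\in X^\sigma$ whose jet at $(t_0,x_0)$ is in $O$, and which have a local $C^m$ solution there, is meagre.*

*Proof.* Translate the point to the origin. For a closed ball $\mathcal C\subset O$ and $r>0$, let $\mathcal A$ be the set of $h\in X^\sigma$ which have a $C^m$ solution on $[0,r]\times[-r,r]$ with $m$-jet in $\mathcal C$. The set in the statement is covered by countably many such sets, with $r$ as small as Section 4 requires. So it suffices to show that $\mathcal A$ is nowhere dense.

Otherwise some $h\in\mathcal A$ is interior to $\overline{\mathcal A}$. Take a corresponding solution as the reference solution $u$. Let $b$ and $\tau_n$ be given by Proposition 5.1, and put
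$$h_\tau=h+e^{-7b\tau/8}g_\tau,\qquad\tau=\tau_n .$$
By Lemma 7.1, for large $n$ we have $h_\tau\in\overline{\mathcal A}$ and $\|h_\tau-h\|_{C^m}<e^{-3b\tau/4}$.

Apply Proposition 5.1 to the solutions issued from a sequence in $\mathcal A$ which converges to $h_\tau$, and drop the term $\|v_\tau\|^2$. The remaining inequality involves only the data, so it passes to the limit. With $v_0$ as in Lemma 7.1, and after division by $e^{-7b\tau/4}$, we obtain
$$\tau\le\mathcal B_\tau(v_0)\le C\big(e^{-b\tau/4}+\tau^{2\nu}|\Pi v_0|^2\big).$$
The right side tends to $0$ as $n\to\infty$, a contradiction. ∎

### 7.3. Proof of the theorems

*Proof of Theorem 3.* For (1), the two solutions have the same $m$-jet at the initial point. On a small rectangle their jets therefore stay in one closed ball contained in an adapted cylinder. Proposition 5.1 with $\delta=0$ gives $\|e^{-\tau_n\psi}\chi z\|\lesssim e^{-b\tau_n}$ for all large $n$. Hence $z=0$ on $\{\psi<\min(b,c)\}$.

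Statement (2) is (3.4) together with Proposition 6.1.

For (3), a local solution at $(t_0,x_0)$ is also a local solution at $(t_0,x_1)$ for $x_1$ close to $x_0$, and $\mathcal I$ is open. So it suffices to apply Proposition 7.2 at the rational points $x_1$.

Finally, if all smooth data have solutions, then (3) forces $\mathcal I=\emptyset$. So $\mathcal W$ is dense, and hyperbolicity extends to all jets because it is a closed condition. ∎

*Proof of Theorem 1.* The set $\mathcal S=J^m\setminus(\mathcal W\cup\mathcal I)$ is nowhere dense. Apply the Kuratowski–Ulam theorem twice. For generic $t_0$, we get a countable dense set of interior points $x_1$ of $I$ such that the section of $\mathcal S$ over $(t_0,x_1)$ is nowhere dense.

The map $h\mapsto(h(x_1),\dots,\partial_x^mh(x_1))$ on $X^\sigma$ is linear, continuous and onto, hence open. So for generic $h$, the jets at all these points avoid $\mathcal S$. If such a jet is elliptic, it lies in an adapted cylinder of index $1$, by (3.4). By Proposition 7.2, a generic $h$ thus has no local $C^m$ solution at any of the points $(t_0,x_1)$ where its jet is elliptic.

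Ellipticity and local solvability are both open conditions in $x_0$, so the same holds at every $x_0$. If the system does not depend on $t$, translation in time extends the result to every $t_0$. ∎

*Proof of Theorem 2.* Consider the one-dimensional system
$$\partial_tU=\Big(\sum_j\xi_{*,j}A_j(t,U)\Big)\partial_xU+f(t,U). \tag{7.1}$$
Theorem 1 gives $t_0$ close to $t_*$, equal to $t_*$ in the autonomous case, and a datum $h_1$ arbitrarily close to $u_*$, for which (7.1) has no local $C^m$ solution at $(t_0,0)$. Put $h(x)=h_1(\xi_*\cdot x)$. Since $|\xi_*|=1$, this datum is close to $u_*$ in $X^\sigma$.

Suppose that (1.2) has exactly one germ of $C^k$ solution at $(t_0,0)$, represented by $u$ on $[t_0,t_0+r]\times\{|x|\le r\}$. For $y\in\xi_*^\perp$ with $|y|\le r/2$, the function $u(t,x+y)$ is a local solution with the same datum. So $y$ belongs to one of the closed sets
$$Y_n=\big\{y:\ u(t,x+y)=u(t,x)\ \text{ for }0\le t-t_0\le1/n,\ |x|\le1/n\big\},\qquad n\ge2/r .$$
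By the Baire theorem, some $Y_n$ has an interior point $y$ in $\xi_*^\perp$.

Differentiate the identity defining $Y_n$ along a vector $e\in\xi_*^\perp$, once in $x$ and once in $y$. This gives $\partial_eu(t,x)=\partial_eu(t,x+y)=0$ near $(t_0,0)$. So $u(t,x)=U(t,\xi_*\cdot x)$ there, and $U$ is a local $C^m$ solution of (7.1) with datum $h_1$. This contradicts the choice of $h_1$. ∎
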